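\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dt}{.}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inc}{inc}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cerny}{\v{C}ern\'{y}}

\begin{document}

\title{Every finite group is a \v{C}ern\'{y} group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group of order $n$ is called a \Cerny\ group if every synchronizing automaton obtained by adding input letters to a Cayley graph of the group has a reset word of length at most $(n-1)^2$. We prove that all finite groups have this property.
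\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{synchronizing automaton} is a complete deterministic finite automaton that has a \emph{reset word}, that is, a word sending all states to one state. The \Cerny\ conjecture says that with $n$ states, a reset word of length at most $(n-1)^2$ always exists; the examples in~\cite{Cerny} attain this bound. Only cubic upper bounds are known in general; see~\cite{Volkov}. One of the strongest partial results is Dubuc's theorem~\cite{Dubuc}, which extends a theorem of Pin~\cite{Pin} and confirms the conjecture for \emph{circular} automata, in which some letter permutes all states cyclically. It covers, for instance, the binary completely reachable automata with more than two states, which were characterized by Casas and Volkov~\cite{CV}. Those authors suggest passing from one cyclic letter to several letters that generate a transitive group. For the \Cerny\ conjecture, this passage has been open even when the group is regular, so that the automaton contains its Cayley graph. Rystsov~\cite{Rystsov} obtained the bound $2(n-1)^2$ for such automata. Steinberg~\cite{Steinberg} called a group a \emph{\Cerny\ group} if the bound $(n-1)^2$ holds for all synchronizing automata containing any of its Cayley graphs. He proved that elementary abelian groups and the dihedral groups of orders $2p$ and $2p^2$, with $p$ an odd prime, are \Cerny\ groups, conjectured the same for all abelian and all dihedral groups, and asked about symmetric groups. The conjecture that all finite groups are \Cerny\ groups is recorded in~\cite{ACS}. Recently Su~\cite{Su} has proved it for $p$-groups.

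We prove this conjecture in full (Theorem~\ref{thm:cerny}), with no restriction on the group, its generators, or the other letters. It follows from a stronger fact (Theorem~\ref{thm:extension}): in an $n$-state automaton containing a Cayley graph, a set of states that has a larger preimage under some word has a larger preimage under a word of length at most $n$. We borrow averaging over the group from~\cite{Rystsov} and a chain of subspaces from~\cite{Dubuc,Steinberg}. Our treatment of a single generator is akin to the summation over exponents in Zhu's extension of Dubuc's theorem to one-cluster automata~\cite{Zhu}. The main new step is to pass to the cosets of a cyclic subgroup and to control the signs in a determinant identity by counting closed walks on these cosets.

The proofs use only linear algebra, formal power series, and elementary group theory.

\section{Preliminaries}
\label{sec:prelim}

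We write a complete deterministic finite automaton (DFA) as $\mA=\langle Q,\Sigma\rangle$, where $Q$ is the set of states and $\Sigma$ is the alphabet. The state to which a word $w\in\Sigma^*$ sends $q\in Q$ is denoted $q\dt w$, and $|w|$ is the length of $w$. For $S\subseteq Q$, put $Sw^{-1}=\{q\in Q\mid q\dt w\in S\}$. The word $w$ \emph{extends} $S$ if $|Sw^{-1}|>|S|$.

Let $G$ be a group of order $n$. A DFA $\langle G,\Sigma\rangle$ \emph{contains a Cayley graph of $G$} if the letters of some set $\Delta\subseteq\Sigma$ act as right multiplications by elements that generate $G$. We always take $\Delta$ minimal under inclusion and identify its letters with the corresponding elements. Thus no letter of $\Delta$ lies in the subgroup generated by the others.

For a subgroup $H$ generated by a set $\Theta\subseteq\Delta$, let $d(H)$ be the least number $d$ such that every element of $H$ is represented by a word over $\Theta$ of length at most $d$.

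\begin{lemma}
\label{lem:diameter}
Let $H$ be generated by $\Theta\subseteq\Delta$, and let $K$ be a subgroup of $H$ whose elements are represented by words over $\Theta$ of length at most $\ell$. Then $d(H)\le\ell+[H:K]-1$.
\end{lemma}

\begin{proof}
The digraph with the edges $Kg\to Kga$, where $g\in H$ and $a\in\Theta$, is strongly connected and has $[H:K]$ vertices. Hence each right coset of $K$ in $H$ has the form $Ku$ with $u\in\Theta^*$ and $|u|<[H:K]$.
\end{proof}

Call a set $S\subseteq G$ \emph{stubborn} if some word extends it but no word of length at most $n$ does. Our aim is to show that there are no such sets. \emph{From here to the end of the proof of Theorem~\ref{thm:extension}, we fix a DFA $\langle G,\Sigma\rangle$ containing a Cayley graph of $G$ and assume that it has a stubborn set $S$.} In particular, $n\ge2$. Put
\[
F(w)=|S|-|Sw^{-1}|.
\]
The function $F$ is not identically zero, and
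\begin{equation}
\label{eq:positive}
F(w)\ge0\quad\text{whenever } |w|\le n.
\end{equation}
Since $F(w)$ depends only on the action of $w$, we may write elements of $G$ in its argument in place of words over $\Delta$. For $g\in G$, we have $F(gw)=F(w)$ and $F(g)=0$.

Let $M_w$ be the $G\times G$ matrix with ones in the positions $(q,q\dt w)$ and zeros elsewhere, so that $M_{uv}=M_uM_v$. Let $e$ be the row of ones, and let $f$ be the column with entries $\frac{|S|}n-1$ on $S$ and $\frac{|S|}n$ outside $S$. Then
\[
F(w)=eM_wf\quad\text{and}\quad ef=0.
\]
The spaces spanned by $\{eM_w\mid |w|\le j\}$, $j=0,1,\dots$, grow strictly until they stabilize. Therefore $F(w)\ne0$ for some word $w$ with $|w|<n$.

The following averaging argument comes from~\cite{Rystsov}. We will eventually contradict its conclusion.

\begin{lemma}
\label{lem:average}
If $F(wg)\ne0$ for some $w\in\Sigma^*$ and $g\in G$, then $|w|+d(G)>n$.
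\end{lemma}

\begin{proof}
Every row of $\sum_{g\in G}M_g$ equals $e$, whence $\sum_{g\in G}F(wg)=0$. If some summand is non-zero, then some summand is negative, and \eqref{eq:positive} gives the claim.
\end{proof}

We state our algebraic tool abstractly because it will be applied in two different spaces. Operators and functionals are written on the right.

\begin{lemma}
\label{lem:algebra}
Let $V$ be a real space of dimension $N$, let $e\in V$, and let $f$ be a linear functional with $ef=0$. Let $B$ be an operator on $V$ with $eB=e$, and let $\mathcal C$ be a set of operators on $V$. Suppose that $eWf\ne0$ for some product $W$ of operators from $\{B\}\cup\mathcal C$. Then there are $k\ge1$ and $C_1,\dots,C_k\in\mathcal C$ such that the bracket
\[
[X_1,\dots,X_k]=eC_1X_1C_2X_2\cdots C_kX_kf
\]
has the following properties.
\begin{enumerate}[\upshape(i)]
\item $[B^{j_1},\dots,B^{j_k}]\ne0$ for some $j_1,\dots,j_k\ge0$ with $j_1+\dots+j_k\le N-k-1$.
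\item There is a homogeneous polynomial $R(y,z)$ of degree $N-k-1$ such that
\[
\det(yI-zB)\cdot\bigl[(yI-zB)^{-1},\dots,(yI-zB)^{-1}\bigr]=(y-z)R(y,z).
\]
\item Let $\Pi$ be a polynomial in $B$ with $e\Pi=e$. If for every $i$, some non-zero bracket of polynomials in $B$ has $\Pi$ as its $i$-th entry, then $k<\rank\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_i$ be spanned by the vectors $eW$, where $W$ runs over the products with at most $i$ factors from $\mathcal C$. Then $V_0=\R e$, $V_iB\subseteq V_i$, and $V_iC\subseteq V_{i+1}$ for $C\in\mathcal C$. Take the least $k$ with $V_kf\ne0$. Since $ef=0$ and $eB=e$, we have $k\ge1$, and we can choose $C_1,\dots,C_k$ so that some bracket of powers of $B$ is non-zero.

Let $X_1,\dots,X_k$ be polynomials in $B$. The vector $eC_1X_1\cdots C_iX_i$ lies in $V_i$. Changing it by a vector from $V_{i-1}$ changes $eC_1X_1\cdots C_kX_k$ by a vector from $V_{k-1}$, on which $f$ vanishes. Hence $[X_1,\dots,X_k]$ is a multilinear function of the operators that $X_1,\dots,X_k$ induce on $V_1/V_0,\dots,V_k/V_{k-1}$, respectively. Let $B_i$ be the operator induced by $B$ on $V_i/V_{i-1}$, and let $n_i=\dim V_i/V_{i-1}$. Then all $n_i$ are positive and $n_1+\dots+n_k\le N-1$.

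(i) By the Cayley--Hamilton theorem, every power of $B_i$ is a linear combination of the powers $B_i^j$ with $j\le n_i-1$. So a non-zero bracket exists with $j_i\le n_i-1$ for all $i$.

(ii) When $yI-zB$ is invertible, its inverse is a polynomial in $B$ and induces $(yI-zB_i)^{-1}$ on $V_i/V_{i-1}$. The entries of $\det(yI-zB_i)\cdot(yI-zB_i)^{-1}$ are homogeneous polynomials of degree $n_i-1$. Also, $\det(yI-zB)$ is the product of the factor $y-z$ coming from $V_0$, the factors $\det(yI-zB_i)$, and a homogeneous polynomial of degree $N-1-\sum n_i$ coming from $V/V_k$. This gives the identity, with $R$ of degree $\sum(n_i-1)+N-1-\sum n_i=N-k-1$.

(iii) The operator $\Pi$ induces a non-zero operator on each of the $k+1$ spaces $V_0$, $V_1/V_0$, \dots, $V_k/V_{k-1}$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks.
\end{proof}

\section{Cyclic and dihedral subgroups}
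\label{sec:cyclic}

We first apply Lemma~\ref{lem:algebra} to subgroups whose Cayley graphs are cycles.

\begin{proposition}
\label{prop:cyclic}
Let $\Theta\subseteq\Delta$ consist either of one letter or of two letters of order $2$, and let $H$ be the subgroup generated by $\Theta$. Then some word $w$ with $F(w)\ne0$ has fewer than $[G:H]$ occurrences of letters from $\Sigma\setminus\Theta$.
\end{proposition}

\begin{proof}
Let $B$ be the mean of the matrices $M_a$, $a\in\Theta$, and let $\mathcal C=\{M_c\mid c\in\Sigma\setminus\Theta\}$. Take a word $w$ with $|w|<n$ and $F(w)\ne0$. Write $M_w$ as a product of matrices of letters and replace every factor $M_a$, $a\in\Theta$, by $B$. For the resulting product $W$, the number $eWf$ is the mean of $F$ over a set of words of length $|w|$ that contains $w$. It is positive by \eqref{eq:positive}, so Lemma~\ref{lem:algebra} applies with $V=\R^G$ and $N=n$.

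Put $h=|H|$. If $\Theta=\{a\}$, let $T_j=B^j$. The letter $a$ has $n/h$ cycles of length $h$, whence
\begin{equation}
\label{eq:one}
\sum_{j\ge0}T_jz^j=(I-zB)^{-1},\qquad \det(I-zB)=(1-z^h)^{n/h}.
\end{equation}
If $\Theta=\{a,b\}$, let $T_0=I$, and for $j\ge1$, let $T_j$ be the sum of the matrices of the two alternating words $abab\cdots$ and $baba\cdots$ of length $j$. Then $T_1=2B$, $T_2=2BT_1-2I$, and $T_{j+1}=2BT_j-T_{j-1}$ for $j\ge2$. The matrix $2B$ is the adjacency matrix of $n/h$ disjoint undirected cycles of length $h$, each with the eigenvalues $2\cos(2\pi l/h)$, $0\le l<h$. Hence
\begin{equation}
\label{eq:two}
\begin{gathered}
\sum_{j\ge0}T_jz^j=(1-z^2)\bigl((1+z^2)I-2zB\bigr)^{-1},\\
\det\bigl((1+z^2)I-2zB\bigr)=(1-z^h)^{2n/h}.
\end{gathered}
\end{equation}

In both cases, $T_j$ is the value at $B$ of a polynomial of degree $j$. Consider the series
\[
\Phi(z)=\sum_{j_1,\dots,j_k\ge0}[T_{j_1},\dots,T_{j_k}]\,z^{j_1+\dots+j_k}.
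\]
The bracket $[T_{j_1},\dots,T_{j_k}]$ is a sum of values of $F$ at words of length $k+\sum j_i$, so it is non-negative if $\sum j_i\le n-k$. Fix a non-zero bracket $[T_{l_1},\dots,T_{l_k}]$ with the least sum $L=\sum l_i$. By Lemma~\ref{lem:algebra}(i), $L<n-k$. Thus $\Phi$ starts with a positive multiple of $z^L$, and its coefficients up to degree $n-k$ are non-negative.

\smallskip
\noindent\textbf{Claim}: $L+h\le n-k$.
\smallskip

Suppose otherwise. Then multiplying $\Phi$ by a power of $1-z^h$ does not change its coefficients up to degree $n-k$.

If $\Theta=\{a\}$, then \eqref{eq:one} and Lemma~\ref{lem:algebra}(ii) give
\[
\Phi(z)(1-z^h)^{n/h}=(1-z)R(1,z).
\]
The right-hand side is a polynomial of degree at most $n-k$. Its coefficients are therefore non-negative and not all zero. This is impossible since it vanishes at $z=1$.

If $\Theta=\{a,b\}$, then \eqref{eq:two} and Lemma~\ref{lem:algebra}(ii) give
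\[
\Phi(z)(1-z^h)^{2n/h}(1-z^2)^{-k}=(1+z^2-2z)R(1+z^2,2z).
\]
Denote the right-hand side by $U(z)$. The series $(1-z^2)^{-k}$ has non-negative coefficients, so the coefficients of $U$ up to degree $n-k$ are non-negative and not all zero. Being homogeneous of degree $n-k$ in $1+z^2$ and $2z$, the polynomial $U$ satisfies $z^{2(n-k)}U(1/z)=U(z)$. Hence all its coefficients are non-negative, which contradicts $U(1)=0$. The claim is proved.

For $j>d(H)$, the matrix $T_j$ is a multiple of one of $T_0,\dots,T_{d(H)}$, so the minimality of $L$ forces $l_i\le d(H)$ for all $i$. The matrix $\Pi=\frac1h\sum_{g\in H}M_g$ has rank $[G:H]$, fixes $e$, and is a combination of $T_0,\dots,T_{d(H)}$ with positive coefficients. Replace any one entry of $[T_{l_1},\dots,T_{l_k}]$ by $\Pi$. The result is a positive combination of brackets, one of which is the original one. All of them are non-negative because $L+d(H)<L+h\le n-k$. So the result is positive, and Lemma~\ref{lem:algebra}(iii) yields $k<[G:H]$. One of the words that make up $[T_{l_1},\dots,T_{l_k}]$ is as required.
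\end{proof}

\begin{corollary}
\label{cor:letters}
The set $\Delta$ has at least two letters, and at most one of them has order $2$.
\end{corollary}

\begin{proof}
If $|\Delta|=1$, Proposition~\ref{prop:cyclic} with $\Theta=\Delta$ gives a word $w\in\Delta^*$ with $F(w)\ne0$, which is impossible.

Suppose that two letters of $\Delta$ have order 2. They generate a dihedral subgroup $H$ of order $h\ge4$ with $d(H)=h/2$. Put $t=[G:H]$. By Proposition~\ref{prop:cyclic}, $F(c_1g_1\cdots c_kg_k)\ne0$ for some letters $c_i$ and elements $g_i\in H$, where $1\le k<t$. Spell $c_1g_1\cdots c_{k-1}g_{k-1}c_k$ as a word $w$ of length at most $k+(k-1)h/2$. By Lemma~\ref{lem:diameter},
\[
|w|+d(G)\le k+\frac{kh}2+t-1\le(t-1)\Bigl(\frac h2+2\Bigr)<th=n,
\]
contrary to Lemma~\ref{lem:average}.
\end{proof}

The first assertion of Corollary~\ref{cor:letters} says that circular automata have no stubborn sets. For synchronizing automata, this is Dubuc's result~\cite[Proposition~4.6]{Dubuc}.

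\section{The coset graph}
\label{sec:coset}

Fix a letter $a\in\Delta$ of the largest order $m$ and another letter $b\in\Delta$. By Corollary~\ref{cor:letters}, the letter $b$ exists and $m\ge3$. Let $A$ be the subgroup generated by $a$, and let $r=n/m$.

The \emph{coset graph} $\Gamma$ has the $r$ left cosets of $A$ in $G$ as its vertices and the pairs $(gA,gbA)$, $g\in G$, as its edges. It has no loops since $b\notin A$. The group $G$ acts on $\Gamma$ by left multiplication, and this action is transitive on the edges. For a set $Y$ of vertices, put
\[
\inc(Y)=|\{g\in G\mid gA\in Y\ \text{ or }\ gbA\in Y\}|.
\]
All edges arise from equally many elements $g$, so $\inc(Y)/n$ is the fraction of the edges that are incident to $Y$. A \emph{path} is a directed walk without repeated vertices, possibly with only one vertex. We identify a path $\gamma$ with its vertex set when writing $\inc(\gamma)$ or $|\gamma|$.

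For an illustration, take the symmetric group on four points with $a=(1\,2\,3)$ and $b=(3\,4)$. Its coset graph is the cube with every edge directed both ways. A path with three vertices is incident to $14$ of the $24$ directed edges, so $\inc(\gamma)=14$.

Define a matrix $P$, indexed by the vertices of $\Gamma$, by $P(x,y)=|xb\cap y|/m$. Its entries are positive on the edges and zero elsewhere, and $P(gx,gy)=P(x,y)$ for all $g\in G$. The \emph{weight} $P(\gamma)$ of a walk $\gamma$ is the product of the entries of $P$ along its edges. Let $\tau_j(\gamma)$ be the total weight of the closed walks of length $j$, with a specified initial vertex, that meet $\gamma$.

The first part of the next lemma is the classical loop-erasure expansion; see, e.g., \cite[Chapter~9]{LL}. We include its proof.

\begin{lemma}
\label{lem:loops}
For every vertex $x$ of $\Gamma$,
\begin{equation}
\label{eq:loops}
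(I-zP)^{-1}(A,x)=\sum_{\gamma}P(\gamma)\,z^{|\gamma|-1}\exp\Bigl(\sum_{j\ge1}\frac{z^j}{j}\,\tau_j(\gamma)\Bigr),
\end{equation}
where $\gamma$ runs over the paths from $A$ to $x$. Moreover, for every path $\gamma$ and every $j\ge1$,
\begin{equation}
\label{eq:fraction}
\tau_j(\gamma)\ge\frac{\inc(\gamma)}{n}\,\tr P^j.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:loops} is the generating function of the walks from $A$ to $x$. Given such a walk, put $x_0=A$, and as long as $x_i\ne x$, let $x_{i+1}$ be the vertex that follows the last visit to $x_i$. This produces a path $\gamma=(x_0,\dots,x_l)$ ending at $x$. The walks that produce $\gamma$ are obtained from it by inserting at each $x_i$ an arbitrary closed walk that avoids $x_0,\dots,x_{i-1}$.

Let $P_i$ be $P$ with the rows and columns $x_0,\dots,x_{i-1}$ deleted. By Cramer's rule, the closed walks inserted at $x_i$ have the generating function $\det(I-zP_{i+1})/\det(I-zP_i)$. The product of these fractions is $\det(I-zP_{l+1})/\det(I-zP)$. Now \eqref{eq:loops} follows from the equality $\tau_j(\gamma)=\tr P^j-\tr P_{l+1}^j$ and the identity
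\begin{equation}
\label{eq:det}
\det(I-zX)=\exp\Bigl(-\sum_{j\ge1}\frac{z^j}{j}\tr X^j\Bigr),
\end{equation}
valid for every square matrix $X$.

The closed walks of length $j$ have total weight $\tr P^j$. By edge-transitivity, the total weight of those that begin with a given edge is the same for all edges. A walk whose first edge is incident to $\gamma$ meets $\gamma$, and \eqref{eq:fraction} follows.
\end{proof}

We now average over $A$ after every letter. This divides the dimension by $m$ and multiplies the lengths of words by at most $m$, so \eqref{eq:positive} remains available in exactly the range that Lemma~\ref{lem:algebra} calls for.

\begin{proposition}
\label{prop:paths}
For some $k\ge1$, there are letters $c_1,\dots,c_k$, paths $\gamma_1,\dots,\gamma_k$ in $\Gamma$ starting at $A$, and elements $g_1,\dots,g_k$, with $g_i$ in the coset at which $\gamma_i$ ends, such that
\[
F(c_1g_1\cdots c_kg_k)\ne0\quad\text{and}\quad\inc(\gamma_1)+\dots+\inc(\gamma_k)<n.
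\]
\end{proposition}

\begin{proof}
For a left coset $x$ of $A$, put $M_x=\frac1m\sum_{g\in x}M_g$. The space $V=\R^GM_A$ consists of the rows that are constant on each left coset of $A$. It has dimension $r$ and contains $e$. On this space, consider the operator $B=M_bM_A$ and the set
\[
\mathcal C=\{M_cM_A\mid c\in\Sigma\setminus\{a,b\}\}.
\]
We have $eB=e$, and $P$ is the matrix of $B$ in the basis formed by the characteristic rows of the cosets.

By Proposition~\ref{prop:cyclic} with $\Theta=\{a\}$, the function $F$ is non-zero at some word $b_1a^{j_1}\cdots b_la^{j_l}$ with $l<r$, $b_i\in\Sigma\setminus\{a\}$, and $0\le j_i<m$. The number $eM_{b_1}M_A\cdots M_{b_l}M_Af$ is the mean of $F$ over all choices of the exponents in this word. These words have length at most $lm<n$, so the mean is positive by \eqref{eq:positive}. Thus Lemma~\ref{lem:algebra} applies with $N=r$. Let $C_i=M_{c_i}M_A$, $i=1,\dots,k$, be the operators that it provides.

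For vertices $x_1,\dots,x_k$ of $\Gamma$, put
\[
\Psi(x_1,\dots,x_k)=eM_{c_1}M_{x_1}\cdots M_{c_k}M_{x_k}f.
\]
This is the mean of $F(c_1g_1\cdots c_kg_k)$ over all $g_1\in x_1,\dots,g_k\in x_k$. From $M_xM_bM_A=\sum_yP(x,y)M_y$, we get $M_A(M_bM_A)^j=\sum_xP^j(A,x)M_x$ by induction. Hence
\begin{equation}
\label{eq:bracket}
[B^{j_1},\dots,B^{j_k}]=\sum_{x_1,\dots,x_k}\Psi(x_1,\dots,x_k)\prod_{i=1}^kP^{j_i}(A,x_i).
\end{equation}

For a tuple $\vec\gamma=(\gamma_1,\dots,\gamma_k)$ of paths starting at $A$, let $\Psi(\vec\gamma)$ be the value of $\Psi$ at their ends, and let $|\vec\gamma|=\sum|\gamma_i|$. Every element of the coset at which $\gamma_i$ ends is a product of $|\gamma_i|$ powers of $a$ separated by single letters $b$. It is therefore represented by a word of length at most $m|\gamma_i|-1$. So $\Psi(\vec\gamma)$ is a mean of values of $F$ at words of length at most $m|\vec\gamma|$, and
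\begin{equation}
\label{eq:psi}
\Psi(\vec\gamma)\ge0\quad\text{whenever } |\vec\gamma|\le r.
\end{equation}
Since every walk contains a path with the same ends, Lemma~\ref{lem:algebra}(i) and \eqref{eq:bracket} show that $\Psi(\vec\gamma)\ne0$ for at least one tuple with $|\vec\gamma|\le r$.

Set $y=1$ in Lemma~\ref{lem:algebra}(ii) and substitute \eqref{eq:bracket}, \eqref{eq:loops}, and \eqref{eq:det}. We obtain
\begin{equation}
\label{eq:main}
R(1,z)=\sum_{\vec\gamma}\Psi(\vec\gamma)\,P(\gamma_1)\cdots P(\gamma_k)\,z^{|\vec\gamma|-k}\,E_{\vec\gamma}(z),
\end{equation}
where
\[
E_{\vec\gamma}(z)=\frac1{1-z}\exp\Bigl(\sum_{j\ge1}\frac{z^j}{j}\Bigl(\sum_{i=1}^k\tau_j(\gamma_i)-\tr P^j\Bigr)\Bigr).
\]

Suppose that $\sum\inc(\gamma_i)\ge n$ for every tuple with $\Psi(\vec\gamma)\ne0$. For these tuples, the series in the exponent has non-negative coefficients by \eqref{eq:fraction}, so all coefficients of $E_{\vec\gamma}$ are positive. Only the tuples with $|\vec\gamma|\le r$ contribute to the coefficient of $z^{r-k}$ on the right-hand side of \eqref{eq:main}. By \eqref{eq:psi}, their contributions are non-negative, and at least one is positive. But $R(1,z)$ has degree at most $r-k-1$, a contradiction.

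Hence some tuple has $\Psi(\vec\gamma)\ne0$ and $\sum\inc(\gamma_i)<n$. A non-zero term of the mean $\Psi(\vec\gamma)$ supplies the elements $g_1,\dots,g_k$.
\end{proof}

\section{Short extending words}
\label{sec:short}

It remains to show that the word found in Proposition~\ref{prop:paths} is too short for Lemma~\ref{lem:average}. We keep the notation of Sect.~\ref{sec:coset} and let $H$ be the subgroup generated by $a$ and $b$.

The vertices of $\Gamma$ reachable from $A$ are the cosets contained in $H$. For such a coset $x$, let $\mu(x)$ be the least length of a word over $\{a,b\}$ that represents an element of $x$. Then every element of $x$ is represented by a word of length at most $\mu(x)+m-1$. If $(x,y)$ is an edge, then $g\in x$ and $gb\in y$ for some $g$. As the order of $b$ is at most $m$, this gives
\begin{equation}
\label{eq:levels}
\mu(y)\le\mu(x)+m\quad\text{and}\quad\mu(x)\le\mu(y)+2m-2.
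\end{equation}

Let $s$ be the least positive integer with $a^sbA=bA$. It divides $m$ and equals the out-degree of every vertex of $\Gamma$. By edge-transitivity, either the reverse of every edge is an edge or the reverse of no edge is. In the first case we call $\Gamma$ \emph{symmetric}. We call $\Gamma$ \emph{exceptional} if it is symmetric and $s=m=3$. The cube from Sect.~\ref{sec:coset} is an example.

\begin{lemma}
\label{lem:incidence}
Let $\gamma$ be a path from $A$ to $x$, and let $\kappa=\mu(x)+m$. If\/ $\Gamma$ is not exceptional, then $\inc(\gamma)\ge\frac{m}{m-1}\kappa$. If\/ $\Gamma$ is exceptional, then $\inc(\gamma)\ge\frac43\kappa+2$.
\end{lemma}

\begin{proof}
First let $s<m$. Since $s$ divides $m$ and $m\ge3$, we have $s\le m-2$. If $|\gamma|=1$, then $\inc(\gamma)=2m=2\kappa$. Let $|\gamma|\ge2$. The edges from $gA$ lead to the cosets $ga^jbA$ with $0\le j<s$, so $\mu(x)\le s(|\gamma|-1)$. Hence
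\[
\kappa\le(m-2)(|\gamma|-1)+m\le(m-1)|\gamma|,
\]
and the claim follows from $\inc(\gamma)\ge m|\gamma|$.

Now let $s=m$, so that distinct elements $g$ give distinct edges $(gA,gbA)$. Put $p=\lceil\mu(x)/m\rceil+1$; then $\kappa\le mp$. For $j=0,\dots,p-1$, let $y_j$ be the first vertex of $\gamma$ with $\mu(y_j)>(j-1)m$. By \eqref{eq:levels},
\begin{equation}
\label{eq:bands}
(j-1)m<\mu(y_j)\le jm.
\end{equation}
The set $Y=\{y_0,\dots,y_{p-1}\}$ thus has $p$ elements. If $q$ is the number of edges with both ends in $Y$, then
\[
\inc(\gamma)\ge\inc(Y)=2mp-q.
\]
By \eqref{eq:levels} and \eqref{eq:bands}, each of these $q$ edges either joins two vertices with consecutive indices or has the form $(y_{j+2},y_j)$. Call the edges of the latter form \emph{long}. If $\Gamma$ is symmetric, there are no long edges, because $(y_j,y_{j+2})$ is never an edge. If $\Gamma$ is not symmetric, at most one edge joins $y_j$ and $y_{j+1}$. In both cases $q\le2(p-1)$, whence
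\[
\inc(\gamma)\ge(2m-2)p+2\ge\frac{2m-2}{m}\,\kappa+2.
\]
This settles the exceptional case. It also settles the case $m\ge4$, in which $2(m-1)^2\ge m^2$.

Finally, let $m=3$ and let $\Gamma$ be non-symmetric. For a long edge $(y_{j+2},y_j)$, the inequalities \eqref{eq:levels} and \eqref{eq:bands} force $\mu(y_j)=3j$ and $\mu(y_{j+2})=3j+4$. These values differ modulo 3, so the end of one long edge cannot be the beginning of another. Hence the long edges are pairwise disjoint and $q\le p+\frac p2$. Therefore $\inc(\gamma)\ge\frac92p\ge\frac32\kappa$.
\end{proof}

In the exceptional case, we make up for the weaker estimate with a better bound on $d(G)$.

\begin{lemma}
\label{lem:exceptional}
If\/ $\Gamma$ is exceptional, then $d(G)\le\frac n4+5$.
\end{lemma}

\begin{proof}
Since $|H|\ge6$, Lemma~\ref{lem:diameter} gives $d(G)\le d(H)+[G:H]-1\le d(H)+\frac{n-|H|}4$. So it is enough to prove that $d(H)\le\frac{|H|}4+5$. The letter $a$ has order 3, and $b$ has order 3 or 2.

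Let $b$ have order 3. View $\Gamma$ as an undirected cubic graph. The vertices $A$, $bA$, $b^2A$ form a triangle, and left multiplication by $a$ permutes the three neighbors of $A$ cyclically. Hence these neighbors are pairwise adjacent, and the component of $A$ has four vertices. Thus $|H|=12$, and $d(H)\le5$ by Lemma~\ref{lem:diameter} with $K=A$.

Let $b$ have order 2. Put $b'=aba^2$ and $u=b'b=aba^{-1}b^{-1}$. If $u=1$, then $|H|=6$ and $d(H)\le5$. If $u$ has order 3, then $K=\{1,b,b',bb',b'b,bb'b\}$ is a subgroup of order 6 whose elements are represented by words of length at most 6. Lemma~\ref{lem:diameter} gives $d(H)\le\frac{|H|}6+5$.

So assume that $u^3\ne1$, and let $H$ act on the right cosets of $A$ in $H$ by right multiplication. The stabilizers have order 3, so neither $b$ nor $u$ fixes a coset. Take any coset and a shortest word over $\{a,b\}$ that sends $A$ to it. Let $\ell$ be its length, and let $x_0=A,x_1,\dots,x_\ell$ be the cosets visited; thus $x_t$ is at distance exactly $t$ from $A$. The word has the form
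\[
ba^{j_1}ba^{j_2}\cdots ba^{j_p},\qquad j_1,\dots,j_{p-1}\in\{1,2\},\quad j_p\in\{0,1,2\},
\]
so $\ell\le3p$. Each of the blocks $a^{j_2},\dots,a^{j_{p-2}}$ is preceded by $ab$ and followed by $ba$. To each of them we assign a coset $y$ outside $\{x_0,\dots,x_\ell\}$. Let the block start at $x_t$.

If the block is $a$, put $y=x_ta^2$. Then $y\ne x_t,x_{t+1}$, while $x_{t+1}a=y$ and $ya=x_t$. By comparing distances, we see that $y$ could occur among the $x_i$ only as $x_{t-1}$ or $x_{t+2}$. This would give $x_{t-2}=x_{t+1}$ or $x_{t+3}=x_t$, respectively, and both are false.

If the block is $a^2$, put $y=x_{t+1}b$. Then $y\ne x_{t+1}$, so $y$ could occur among the $x_i$ only as $x_t$ or $x_{t+2}$. This would give $x_{t+1}=x_{t-1}$ or $x_{t+1}=x_{t+3}$, and again both are false.

Two blocks of the same length receive different cosets, since $a$ and $b$ act as permutations. Suppose that a block $a^2$ starting at $x_t$ and a block $a$ starting at $x_{t'}$ receive the same coset, so that $x_{t+1}b=x_{t'}a^2$. Then $x_{t'}=x_{t+1}ba$ and $x_{t+1}=x_{t'}a^2b$, whence $t-2\le t'\le t+3$. As blocks are separated by the letter $b$, either $t'=t+3$ or $t'=t-2$. In the first case, $x_{t+1}ab=x_{t'}=x_{t+1}ba$. In the second, $x_{t'+1}ab=x_{t+1}=x_{t'+1}ba$. In either case $u$ fixes a coset, which is impossible.

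Counting the cosets, we get $\frac{|H|}3\ge(\ell+1)+(p-3)\ge\frac43\ell-2$. So $\ell\le\frac{|H|}4+\frac32$. Every element of $H$ is the product of an element of $A$ and such a word, whence $d(H)\le\frac{|H|}4+\frac72$.
\end{proof}

We are ready to rule out stubborn sets.

\begin{theorem}
\label{thm:extension}
Let a DFA with $n$ states contain a Cayley graph of a group. If a set of its states is extended by some word, then it is extended by a word of length at most $n$.
\end{theorem}

\begin{proof}
Suppose that a stubborn set exists, and take $c_i$, $\gamma_i$, and $g_i$ from Proposition~\ref{prop:paths}. Put $\kappa_i=\mu(g_iA)+m$. The element $g_i$ is represented by a word of length at most $\kappa_i-1$, and $\kappa_k\ge m$. Hence $c_1g_1\cdots c_{k-1}g_{k-1}c_k$ can be spelled as a word $w$ with
\[
|w|\le\kappa_1+\dots+\kappa_k-m+1.
\]
Since $F(wg_k)\ne0$, Lemma~\ref{lem:average} gives
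\begin{equation}
\label{eq:long}
|w|+d(G)>n.
\end{equation}

If $\Gamma$ is not exceptional, Lemma~\ref{lem:incidence} and the inequality $\sum\inc(\gamma_i)<n$ give $\sum\kappa_i<\frac{m-1}{m}n=n-r$. Lemma~\ref{lem:diameter} with $K=A$ gives $d(G)\le m+r-2$. So $|w|+d(G)<n$, contrary to \eqref{eq:long}.

Let $\Gamma$ be exceptional. If $k=1$, then $|w|=1$, and \eqref{eq:long} fails because $d(G)\le n-1$. If $k\ge2$, Lemma~\ref{lem:incidence} gives $\sum\kappa_i<\frac34(n-4)$, whence $|w|<\frac34n-5$. By Lemma~\ref{lem:exceptional}, $|w|+d(G)<n$, and \eqref{eq:long} fails again.
\end{proof}

The standard extension method now yields the main result.

\begin{theorem}
\label{thm:cerny}
Every synchronizing DFA with $n$ states that contains a Cayley graph of a group has a reset word of length at most $(n-1)^2$. Thus, every finite group is a \Cerny\ group.
\end{theorem}

\begin{proof}
We may assume that $n\ge2$. The DFA is strongly connected, so it can be reset to any prescribed state. Hence every non-empty proper set of states is extended by some word, and by Theorem~\ref{thm:extension}, by a word of length at most $n$. Some letter $c$ is not a permutation, so $|\{q\}c^{-1}|\ge2$ for some state $q$. Starting from this set, we reach the whole state set after at most $n-2$ extensions. The extending words, written in reverse order and followed by $c$, form a reset word of length at most $n(n-2)+1=(n-1)^2$.
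\end{proof}

\begin{remark}
As functions of $n$, the bounds in both theorems are optimal for $n\ge3$. The automata from~\cite{Cerny} contain Cayley graphs of cyclic groups and have no reset words shorter than $(n-1)^2$. Any smaller bound in Theorem~\ref{thm:extension} would produce such words.
\end{remark}

\section{Conclusion}

Theorem~\ref{thm:cerny} confirms the \Cerny\ conjecture for every automaton in which some of the letters generate a regular permutation group. For these automata, it halves Rystsov's bound~\cite{Rystsov}. It contains the theorems of Dubuc~\cite{Dubuc} and Su~\cite{Su}, proves Steinberg's conjectures on abelian and dihedral groups, and answers his question on symmetric groups~\cite{Steinberg}.

Regularity enters the proof in two ways. It lets us average over the whole group with words shorter than $n$, and it supplies the left action that makes all edges of the coset graph alike. Neither is available for an arbitrary transitive group, and we leave that case open. A natural first step is the class suggested in~\cite{CV}: completely reachable automata in which one letter omits exactly one state from its image and the other letters are permutations generating a transitive group. Quadratic bounds are known for this class~\cite{FS,Zhu24}, and Theorem~\ref{thm:cerny} gives the bound $(n-1)^2$ when the group is regular.

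\end{document}
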